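\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Pointed tetragonal curves of genus $7$]{A short proof of the rationality of some moduli spaces of tetragonal curves of genus $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H10; Secondary 14E08, 14H45, 14L30}

\begin{document}

\begin{abstract}
B\"ohning, Graf von Bothmer and Casnati showed that the locus $\cM^1_{7,n;4}$ of $n$--pointed complex curves of genus $7$ with a $g^1_4$ is rational when $0\le n\le 11$. We give a short proof, which needs no computer and covers the larger range $0\le n\le 14$.
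\end{abstract}

\maketitle

\section{Introduction and notation}

Let $\cM_{g,n}$ be the coarse moduli space of smooth $n$--pointed complex curves of genus $g$, and let $\cM^1_{g,n;d}\subseteq\cM_{g,n}$ be the locus of curves with a $g^1_d$.

For small $d$ these loci are often rational. Without marked points this holds for hyperelliptic curves (see \cite{Ka}, \cite{BoKa}), for trigonal curves (see \cite{SB}, \cite{Ma1} and the references there), and for tetragonal curves of genus $g\ge7$ with $g\equiv1,2,5,6,9,10\pmod{12}$ and $g\ne9,45$ (see \cite{Ma2}). Pointed trigonal curves are treated in \cite{Cs}.

In genus $7$ the tetragonal locus $\cM^1_{7,n;4}$ is an irreducible divisor, of dimension $17+n$ (see \cite{AC} for $n=0$, from which the pointed case follows). The ambient space $\cM_{7,0}$ was recently shown to be stably rational (see \cite{RO}). The rationality of $\cM^1_{7,n;4}$ for $0\le n\le 11$ is the main theorem of B\"ohning, Graf von Bothmer and Casnati in \cite{BBC}. We reprove it here in a slightly stronger form.

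\begin{theorem}\label{main}
The locus $\cM^1_{7,n;4}$ is rational whenever $0\le n\le 14$.
\end{theorem}

The only earlier proof known to us is that of \cite{BBC}. For $n\ge1$ it uses plane septics with eight nodes and, when $n\le 4$, Castelnuovo's rationality theorem. For $n=0$ it uses a second model, given by pencils of cubic surfaces through a line $L$, modulo the stabilizer $G\subseteq\PGL_4$ of $L$. The study of this quotient involves a stabilizer in general position and its normalizer, the representations of $\mathfrak S_4$, a Macaulay2 check that an action is almost free, and the theorems of Bogomolov and Katsylo on quotients by $\SL_2\times\bC^*$.

We use the pencils of cubics for every $n$, and none of the other ingredients just listed. If $n\ge5$, five marked points form a projective frame and no group is left. If $n\le4$, the no--name lemma splits off eight parameters from the quotient. We exchange them for an $8$--dimensional representation of $G$ whose dense orbit is $G/\PGL_2$. This replaces $G$ by $\PGL_2$, which acts linearly on an affine chart of the relevant Grassmannian. The problem then comes down to classifying pairs of vectors in $\bC^3$ up to rotation.

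Several ideas are borrowed. The unpointed model is that of \cite{BBC}, Lemma 4.1, and we derive it from Schreyer's description of tetragonal curves (see \cite{Sch} and \cite{Ma2}, Section 3). Gaining eight parameters by discarding the cubics triple along $L$, and shrinking the group with auxiliary representations, both occur in \cite{BBC}, Lemmas 4.7--4.9. A no--name lemma for projections of Grassmannians is in \cite{Ma2}, Section 4.1. Marked points are used as a frame and as linear conditions by Belorousski and by Casnati and Fontanari (see \cite{CF}; see also \cite{CL} for linear conditions on tetragonal curves). The simplification comes from making the exchange in one step, before any slice is taken, from the linear chart, and from proving almost freeness by a dimension count.

Section \ref{sModel} constructs the model. Sections \ref{sMany} and \ref{sFew} prove Theorem \ref{main} for $n\ge5$ and for $n\le4$ respectively. No result of \cite{BBC} is assumed.

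\subsection{Notation}
The ground field is $\bC$, and $\approx$ stands for birational equivalence. A pencil in a vector space $V$ is a point of the Grassmannian $\Gr(2,V)$.

If a linear algebraic group $K$ acts on an irreducible variety $X$, then $X/K$ is any variety with function field $\bC(X)^K$. By Rosenlicht's theorem, $X/K\approx Y$ as soon as there is a dominant rational map $X\dashrightarrow Y$ whose general fibers are single orbits (see \cite{PV}, Section 2). The action is \emph{almost free} if a general point has trivial stabilizer.

We take coordinates $x=(x_0,x_1)$, $y=(y_0,y_1)$ on $\bP^3$ and put $L:=\{x=0\}$. The stabilizer $G\subseteq\PGL_4$ of $L$ has dimension $11$. It consists of the maps
\begin{equation}\label{eG}
(x,y)\mapsto(ax,\ by+ux),\qquad a,b\in\GL_2,\quad u\in\operatorname{Mat}_{2\times2},
\end{equation}
taken up to a scalar. Let $W_{i,j}$ be the space of forms of degree $i$ in $x$ and $j$ in $y$. The space of cubic forms vanishing on $L$ is
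$$
W:=W_{1,2}\oplus W_{2,1}\oplus W_{3,0},\qquad \dim W=6+6+4=16 .
$$
The maps \eqref{eG} act on $W$ by substitution. They preserve $W_{3,0}$ and $W_{2,1}\oplus W_{3,0}$.

\section{A projective model of pointed tetragonal curves of genus $7$}\label{sModel}

The following observation will be used twice.

\begin{lemma}\label{lFour}
The base scheme in $\bP^1\times\bP^1$ of a general pencil $\Lambda\subseteq W_{1,2}$ consists of four reduced points, which have distinct images under each projection.
\end{lemma}

\begin{proof}
Two curves of bidegree $(1,2)$ have intersection number $4$ and the condition is open, so one example suffices. In affine coordinates $\xi,\eta$, the curves $\xi=\eta^2$ and $\xi\eta^2=\eta$ have no common component, and they meet at the four points $(\eta^2,\eta)$ with $\eta^4=\eta$.
\end{proof}

\begin{proposition}\label{pCurve}
The base scheme of a general pencil $\Sigma\subseteq W$ is $L\cup C$, where $C$ is a smooth irreducible curve of degree $8$ and genus $7$. Moreover:
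\begin{enumerate}
\item $\Sigma$ is the space of all cubics vanishing on $C$, and $L$ is the only line containing four distinct points of $C$;
\item $C$ has a base--point--free $g^1_4$, say $|D|$, and it is embedded by the complete system $|K_C-D|$;
\item $C$ has no other base--point--free $g^1_4$.
\end{enumerate}
\end{proposition}

\begin{proof}
The blow up of $\bP^3$ along $L$ is $T:=\{x_0s_1=x_1s_0\}\subseteq\bP^3\times\bP^1$, with exceptional divisor $E=L\times\bP^1$. A cubic $x_0Q_0+x_1Q_1$ pulls back to $E+\{s_0Q_0+s_1Q_1=0\}$. Removing $E$, we identify $W$ with the very ample system cut on $T$ by the forms of bidegree $(2,1)$. By Bertini's theorem, $\Sigma$ defines a smooth irreducible curve $C\subseteq T$. Let $h,r$ be the hyperplane classes of $\bP^3$ and $\bP^1$. Then $C$ has class $(h+r)(2h+r)^2=4h^3+8h^2r$ in $\bP^3\times\bP^1$. Together with adjunction this gives
$$
h\cdot C=8,\qquad r\cdot C=4,\qquad K_C=(h+r)|_C .
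$$
In particular $C$ has genus $7$.

The scheme $C\cap E$ is the base scheme of the projection of $\Sigma$ to $W_{1,2}$. By Lemma \ref{lFour}, $C$ meets $E$ transversally at four points with distinct images in $L$. Hence $C$ embeds in $\bP^3$, where it meets $L$ in four distinct points. The base scheme of $\Sigma$ in $\bP^3$ is a complete intersection of degree $9=1+8$ supported on $L\cup C$. So it is reduced, and its homogeneous ideal is generated by $\Sigma$. Now (1) follows, because a line through four points of $C$ lies on every cubic containing $C$.

Put $D:=r|_C$. As $K_C$ is very ample, $C$ is not hyperelliptic. Clifford's theorem gives $h^0(D)=2$, and then $h^0(K_C-D)=4$ by Riemann--Roch. Since $K_C-D=h|_C$ and a smooth octic of genus $7$ is not plane, we obtain (2).

Suppose that $|D'|\ne|D|$ is another base--point--free $g^1_4$. By the base--point--free pencil trick (see \cite{ACGH}, Section III.3), the multiplication map $H^0(D)\otimes H^0(D')\to H^0(D+D')$ has kernel $H^0(D'-D)=0$. Thus $h^0(D+D')\ge4$, that is, $h^0(K_C-D-D')\ge2$. By (2) every reduced divisor in $|D'|$ lies on a line, and by (1) this line is $L$. This is absurd, because $C\cap L$ is finite.
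\end{proof}

Let $0\le n\le14$. Denote by $U_n\subseteq(\bP^3)^n$ the dense open set of $n$--tuples imposing $n$ independent conditions on $W$. The points of such a tuple are distinct and lie outside $L$. The variety
$$
X_n:=\{\ (\Sigma,p_1,\dots,p_n)\in\Gr(2,W)\times U_n\ \vert\ \Sigma\text{ vanishes at }p_1,\dots,p_n\ \}
$$
is a bundle over $U_n$ with fiber $\Gr(2,\bC^{16-n})$. So it is irreducible, of dimension $3n+2(14-n)=28+n$.

\begin{lemma}\label{lModel}
For $0\le n\le 14$ we have $\cM^1_{7,n;4}\approx X_n/G$.
\end{lemma}

\begin{proof}
Let $\Sigma$ and $C$ be as in Proposition \ref{pCurve}. By (1), the restriction of $W$ to $C$ is a vector space of dimension $14$, so $n$ general points of $C$ give a point of $U_n$. Hence $X_n$ dominates $\Gr(2,W)$, and there is a $G$--invariant rational map
$$
m_n\colon X_n\dashrightarrow\cM^1_{7,n;4},\qquad(\Sigma,p_1,\dots,p_n)\mapsto(C,p_1,\dots,p_n).
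$$
By (2) and (3), any isomorphism between two of the curves $C$ is induced by a projectivity. By (1), this projectivity preserves $L$ and carries one pencil to the other. Therefore, on a dense invariant open set, the fibers of $m_n$ are the $G$--orbits. The image then has dimension at least $(28+n)-11=17+n$, so $m_n$ is dominant.
\end{proof}

\section{The rationality of $\cM^1_{7,n;4}$, $5\le n\le14$}\label{sMany}

For a general point $(\Sigma,p_1,\dots,p_n)\in X_n$ there is a unique $\gamma\in\PGL_4$ taking $p_1,\dots,p_5$ to the standard frame $e_1,\dots,e_5$ of $\bP^3$. Consider the map
$$
(\Sigma,p_1,\dots,p_n)\mapsto(\gamma L,\gamma p_6,\dots,\gamma p_n,\gamma\Sigma).
$$
Two points have the same image exactly when they differ by a projectivity preserving $L$. So the image is birational to $X_n/G$.

This image consists of all $(L',q_6,\dots,q_n,\Sigma')$ such that $e_1,\dots,e_5,q_6,\dots,q_n$ impose independent conditions on the cubics through the line $L'$, and $\Sigma'$ is a pencil of cubics through $L'$ and these points. It is the Grassmann bundle of a vector bundle over a dense open subset of $\Gr(2,\bC^4)\times(\bP^3)^{n-5}$, hence it is rational. By Lemma \ref{lModel}, Theorem \ref{main} holds for $5\le n\le14$.

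\section{The rationality of $\cM^1_{7,n;4}$, $0\le n\le4$}\label{sFew}

Let $\pi\colon\bP^3\setminus L\to\bP^1$ be the projection $[x:y]\mapsto[x]$. The group $G$ acts on its target through the matrix $a$ in \eqref{eG}. It therefore acts on
$$
B:=\Gr(2,W/W_{3,0})\qquad\text{and on}\qquad Z_n:=B\times(\bP^1)^n .
$$
Let $H\cong\PGL_2$ be the subgroup of $G$ defined by $a=b$ and $u=0$.

\begin{theorem}\label{tFew}
For $0\le n\le4$ we have $X_n/G\approx Z_n/H$, and this variety is rational.
\end{theorem}

We prepare the proof with three lemmas. The \emph{no--name lemma} states the following (see \cite{BoKa}, and \cite{CGR}, Lemma 4.4, for a full proof). Let $K$ be any linear algebraic group acting almost freely on an irreducible variety $Z$, and let $F\to Z$ be a $K$--equivariant vector bundle of rank $k$. Then $F$ is equivariantly birational over $Z$ to $Z\times\bC^k$, with trivial action on $\bC^k$. In particular $F/K\approx Z/K\times\bC^k$. Also, the general constant sections give invariant rational sections of $F$ which span the general fiber.

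The first lemma is the standard variant for \emph{affine bundles}, that is, Zariski locally trivial bundles of affine spaces with affine transition maps.

\begin{lemma}\label{lAffine}
Let $K$ act almost freely on $Z$. Let $A\to Z$ be an equivariant affine bundle of rank $k$, with $K$ acting by affine maps between the fibers. Then $A/K\approx Z/K\times\bC^k$.
\end{lemma}

\begin{proof}
The affine functions on the fibers form an equivariant vector bundle of rank $k+1$. By the no--name lemma, the constant function $1$ can be completed to a basis of its general fiber by invariant rational sections $f_1,\dots,f_k$. These define an equivariant birational map $A\dashrightarrow Z\times\bC^k$.
\end{proof}

\begin{lemma}\label{lFree}
The action of $G$ on $B$ is almost free.
\end{lemma}

\begin{proof}
Projection to $W_{1,2}$ gives an equivariant map $B\dashrightarrow\Gr(2,W_{1,2})$. On the target, $G$ acts through its quotient $\PGL_2\times\PGL_2$, that is, through the classes of $a$ and $b$. The fiber over a pencil $\Lambda$ is the $12$--dimensional space $\Hom(\Lambda,W_{2,1})$, each linear map being identified with its graph. Fix a general $\Lambda$, with stabilizer $G_\Lambda\subseteq G$. It suffices to show that $G_\Lambda$ acts almost freely on this fiber.

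The image of $G_\Lambda$ in $\PGL_2\times\PGL_2$ permutes the four base points of $\Lambda$. By Lemma \ref{lFour}, the permutation, the class of $a$ and the class of $b$ determine one another. So this image is finite and $\dim G_\Lambda=11-6=5$. Moreover, for an element of $G_\Lambda$, if $b$ is scalar then so is $a$.

We claim that the fixed locus in $\Hom(\Lambda,W_{2,1})$ of any $g\in G_\Lambda\setminus\{1\}$ has dimension at most $6$. Write $g$ as in \eqref{eG}, and let $\sigma$ be the substitution $f(x,y)\mapsto f(ax,by)$. Expanding modulo $W_{3,0}$, we see that $g$ acts on the fiber by the affine map
$$
\varphi\mapsto\sigma\varphi\sigma^{-1}+\delta\sigma^{-1},\qquad\text{where}\quad\delta(q):=\sum_{j=0}^1(ux)_j\,\frac{\partial q}{\partial y_j}(ax,by)\quad\text{for }q\in\Lambda .
$$
Its fixed locus is empty, or is a translate of the fixed space of its linear part.

Suppose that $b$ is not scalar. As its class has finite order, $b$ has two distinct eigenvalues $\mu_1,\mu_2$ on $W_{0,1}$. On
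$$
\Hom(\Lambda,W_{2,1})=(\Lambda^\vee\otimes W_{2,0})\otimes W_{0,1}
$$
the linear part has the form $\alpha\otimes\operatorname{diag}(\mu_1,\mu_2)$. Its fixed space is isomorphic to the direct sum of the eigenspaces of $\alpha$ for $\mu_1^{-1}$ and $\mu_2^{-1}$. So it has dimension at most $\dim(\Lambda^\vee\otimes W_{2,0})=6$.

Suppose that $b$ is scalar. After rescaling, $a=1$ and $b=\lambda\in\bC^*$, and the linear part is multiplication by $\lambda^{-1}$. If $\lambda\ne1$, there is a single fixed point. If $\lambda=1$, then $u\ne0$ and $g$ is the translation by $\delta$. Being general, $\Lambda$ contains a form $q=y^tM(x)y$ with $M(x)$ symmetric and $\det M(x)\not\equiv0$. Then $\delta(q)=2y^tM(x)ux\ne0$, so there is no fixed point. This proves the claim.

Consequently the pairs $(g,\varphi)$ with $g\in G_\Lambda\setminus\{1\}$ and $g\varphi=\varphi$ form a variety of dimension at most $5+6=11$. It cannot dominate the $12$--dimensional fiber.
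\end{proof}

\begin{lemma}\label{lPGL}
The quotient $Z_n/H$ is rational for every $n\ge0$.
\end{lemma}

\begin{proof}
Let $V_d$ be the space of binary forms of degree $d$. Under the double cover $\SL_2$ of $H$, the Clebsch--Gordan formula gives
$$
W/W_{3,0}\cong(V_1\otimes V_2)^{\oplus2}\cong V_1\oplus V',\qquad V':=V_1\oplus V_3^{\oplus2}.
$$
The graphs of the linear maps $V_1\to V'$ form a dense open $H$--stable subset of $B$. On it $H$ acts linearly, by the representation
$$
\Hom(V_1,V')\cong V_0\oplus V_2^{\oplus3}\oplus V_4^{\oplus2}.
$$
Thus a dense open subset of $Z_n$ is an equivariant vector bundle over $Y_n:=V_2^{\oplus2}\times(\bP^1)^n$. By the no--name lemma, it is enough to show that $H$ acts almost freely on $Y_n$ with rational quotient.

If $n=0$, view $H$ as $\SO_3$ acting on $V_2=\bC^3$. For a pair $(v,w)$ with invertible Gram matrix, the vectors $v,w,v\times w$ form a basis. Hence exactly one element of $\SO_3$ carries $(v,w)$ to any given pair with the same Gram matrix. So the action is almost free, and the three scalar products give $Y_0/H\approx\bC^3$.

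If $n\ge1$, view $V_2$ as the space of traceless $2\times2$ matrices. A general pair $(N,[v])\in V_2\times\bP^1$ determines the basis $v,Nv$ of $\bC^2$ up to a common scalar. Hence exactly one element of $H$ carries it to a pair of the form
$$
\left(\begin{pmatrix}0&t\\1&0\end{pmatrix},\ [1:0]\right),\qquad t\in\bC .
$$
So the action is almost free, and $Y_n/H\approx\bC\times V_2\times(\bP^1)^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tFew}]
By Lemma \ref{lPGL}, it suffices to show that $X_n/G$ and $Z_n/H$ are both birational to $Z_n/G\times\bC^8$. By Lemma \ref{lFree}, $G$ acts almost freely on the base of each bundle below.

\emph{Step 1. The quotient $X_n/G$.} Consider the equivariant maps
$$
X_n\dashrightarrow B\times(\bP^3\setminus L)^n\longrightarrow Z_n ,
$$
where the first reduces $\Sigma$ modulo $W_{3,0}$ and the second applies $\pi$ to each point. The second map is an affine bundle of rank $2n$, because a fiber of $\pi$ is a plane with the line $L$ removed.

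To describe the first map, fix $\overline\Sigma\in B$ and points $p_1,\dots,p_n\notin L$ with distinct images under $\pi$. The pencils in $W$ mapping onto $\overline\Sigma$ correspond to the linear liftings $\overline\Sigma\to W$. These form an affine space under $\Hom(\overline\Sigma,W_{3,0})$, which has dimension $8$, and $G$ acts on liftings by affine maps. Since $n\le4$, a binary cubic can take arbitrary values at $\pi(p_1),\dots,\pi(p_n)$. Hence $(p_1,\dots,p_n)\in U_n$, and vanishing at these points imposes $2n$ independent affine conditions on the lifting. So, on dense invariant open sets, the first map is an affine bundle of rank $8-2n$. Applying Lemma \ref{lAffine} twice, we get
$$
X_n/G\approx Z_n/G\times\bC^{2n}\times\bC^{8-2n}=Z_n/G\times\bC^8 .
$$

\emph{Step 2. The quotient $Z_n/H$.} Let $\widehat L:=\{x=0\}\subseteq\bC^4$. The group $G$ acts linearly on the $8$--dimensional space $R:=\Hom(\widehat L,\bC^4)$ by $g\cdot\rho:=g\circ\rho\circ(g|_{\widehat L})^{-1}$, since scalars act trivially. Define $\rho_0\in R$ by $\rho_0(0,y):=(y,0)$. For $g$ as in \eqref{eG} we have
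$$
(g\cdot\rho_0)(0,y)=(ab^{-1}y,\ ub^{-1}y).
$$
So the orbit of $\rho_0$ is dense in $R$, and its stabilizer is $H$. A general $G$--orbit in $Z_n\times R$ therefore meets $Z_n\times\{\rho_0\}$ in exactly one $H$--orbit. Together with the no--name lemma for $Z_n\times R\to Z_n$, this gives
\[
Z_n/H\approx(Z_n\times R)/G\approx Z_n/G\times\bC^8 .\qedhere
\]
\end{proof}

Theorem \ref{tFew} and Lemma \ref{lModel} settle the cases $0\le n\le4$, and Theorem \ref{main} is proved.

\begin{thebibliography}{A--C--G--H}

\bibitem[A--C]{AC} E. Arbarello, M. Cornalba, \emph{Footnotes to a paper of Beniamino Segre}, Math. Ann. \textbf{256} (1981), 341--362.

\bibitem[A--C--G--H]{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths, J. Harris, \emph{Geometry of algebraic curves}, vol. I, Springer, 1985.

\bibitem[Bo--Ka]{BoKa} F. A. Bogomolov, P. I. Katsylo, \emph{Rationality of some quotient varieties}, Mat. Sb. \textbf{126} (1985), 584--589.

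\bibitem[B--B--C]{BBC} Ch. B\"ohning, H.-Chr. Graf von Bothmer, G. Casnati, \emph{Birational properties of some moduli spaces related to tetragonal curves of genus $7$}, arXiv:1105.0310.

\bibitem[C--L]{CL} S. Canning, H. Larson, \emph{On the Chow and cohomology rings of moduli spaces of stable curves}, arXiv:2208.02357.

\bibitem[Cs]{Cs} G. Casnati, \emph{On the rationality of some moduli spaces related to pointed trigonal curves}, Math. Scand. \textbf{111} (2012), 169--178.

\bibitem[C--F]{CF} G. Casnati, C. Fontanari, \emph{On the rationality of moduli spaces of pointed curves}, arXiv:math/0504249.

\bibitem[C--G--R]{CGR} V. Chernousov, Ph. Gille, Z. Reichstein, \emph{Resolving $G$--torsors by abelian base extensions}, J. Algebra \textbf{296} (2006), 561--581; numbering as in arXiv:math/0404392.

\bibitem[Ka]{Ka} P. I. Katsylo, \emph{Rationality of the moduli spaces of hyperelliptic curves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984), 705--710.

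\bibitem[Ma1]{Ma1} S. Ma, \emph{The rationality of the moduli spaces of trigonal curves}, arXiv:1207.0184.

\bibitem[Ma2]{Ma2} S. Ma, \emph{Rationality of some tetragonal loci}, arXiv:1302.3367.

\bibitem[P--V]{PV} V. L. Popov, E. B. Vinberg, \emph{Invariant theory}, in Algebraic geometry IV, Encyclopaedia Math. Sci. \textbf{55}, Springer, 1994.

\bibitem[RO]{RO} \'A. D. R\'ios Ortiz, \emph{The moduli of curves is stably rational for $g\le10$}, arXiv:2612.18104.

\bibitem[Sch]{Sch} F.-O. Schreyer, \emph{Syzygies of canonical curves and special linear series}, Math. Ann. \textbf{275} (1986), 105--137.

\bibitem[SB]{SB} N. I. Shepherd-Barron, \emph{The rationality of certain spaces associated to trigonal curves}, in Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 1, Amer. Math. Soc., 1987, 165--171.

\end{thebibliography}

\end{document}
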